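\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\numberwithin{equation}{section}

\newcommand{\mmp}{\mathbb{P}}
\newcommand{\me}{\mathbb{E}}
\newcommand{\mq}{\mathbb{Q}}
\newcommand{\mr}{\mathbb{R}}
\newcommand{\mn}{\mathbb{N}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\dd}{{\rm d}}
\newcommand{\fdd}{\overset{{\rm f.d.d.}}{\longrightarrow}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{assertion}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}
\title{On intermediate levels of nested occupancy scheme in a general random environment: root versus boundary dominance}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Consider $n$ balls descending the tree of boxes obtained by iterating a random partition $(P_r)$ of a unit mass, and let $K_n(j)$ be the number of occupied boxes in the $j$th level. Buraczewski, Dovgay and Iksanov asked at which levels $K_n(j)$ stops being governed by the first level (root dominance) and starts to depend on the whole tree (boundary dominance). We answer this question for general environments, assuming only a moment bound on $K_n(1)$. Let $\alpha$ be the abscissa of convergence of $m(\theta)=\me\sum_r P_r^\theta$. If $m(\alpha)=\infty$, the transition takes place at levels of order $\log n$. If $m(\alpha)<\infty$, it takes place earlier: levels $j=o(\log n)$ are already governed by the limit of the Biggins martingale. Under mild regularity this alternative holds for all $j\to\infty$, $j=o(\log n)$. Without regularity it holds above a threshold $o(\log n)$, which cannot be removed.

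We also prove that, when the mean counting function of the environment varies regularly on the logarithmic scale, a limit theorem for the first level transfers to all intermediate levels. Applications include heavy-tailed stick-breaking, the two-parameter GEM law and environments generated by subordinators.
\end{abstract}

\section{Introduction}\label{sec:intro}

Let $(P_r)_{r\in\mn}$ be nonnegative random variables with $\sum_r P_r=1$ a.s. Given these variables, drop $n$ balls independently into boxes $1,2,\ldots$, choosing box $r$ with probability $P_r$. This is Karlin's occupancy scheme \cite{Karlin} in the random environment $(P_r)$; see \cite{GHP} for a survey. Most of the literature concerns three families of environments.
\begin{description}
\item[(I)] Stick-breaking: $P_r=W_1\cdots W_{r-1}(1-W_r)$, where $W_1,W_2,\ldots$ are independent copies of a random variable $W\in(0,1)$.
\item[(II)] The ${\rm GEM}(\alpha,\vartheta)$ law, $\alpha\in(0,1)$, $\vartheta>-\alpha$: the same product with independent $W_r$ having the beta distribution with parameters $\vartheta+r\alpha$ and $1-\alpha$.
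\item[(III)] The positive numbers among $e^{-X(s-)}-e^{-X(s)}$, $s>0$, where $X$ is a subordinator without drift or killing and with L\'evy measure $\Pi\neq0$.
\end{description}

The nested scheme, introduced by Bertoin \cite{Bertoin}, iterates this construction. Boxes are finite words $v$ over $\mn$, and the level of $v$ is its length $|v|$. Attach to the words independent copies $(P_r(v))_{r\in\mn}$ of the environment, and define weights by $P(\varnothing)=1$ and $P(vr)=P(v)P_r(v)$. All balls start in $\varnothing$. Given the weights they move independently, going from $v$ to $vr$ with probability $P_r(v)$. We write $K_n(j)$ for the number of boxes of level $j$ visited by at least one of $n$ balls, and $\cF_k$ for the $\sigma$-algebra generated by the weights of levels $1,\ldots,k$. A sequence of levels $(j_n)$ is called {\it intermediate} if $j_n\to\infty$ and $j_n=o(\log n)$.

The two ends of the tree are well understood. For fixed $j$ and a class of rapidly decaying environments, Gnedin and Iksanov \cite{GI} showed that the fluctuations of $K_n(j)$ come from the first level. For $j$ proportional to $\log n$, Bertoin \cite{Bertoin} and Iksanov and Mallein \cite{IM} found strong laws in which the limit of the Biggins martingale appears, a quantity depending on all levels. Buraczewski, Dovgay and Iksanov \cite{BDI} called these two behaviours {\it root dominance} and {\it boundary dominance}, and asked where one gives way to the other. For uniform stick-breaking they proved a central limit theorem in all intermediate levels, which places the transition at levels of order $\log n$. They supported the same answer for exponential-like environments by a heuristic argument, and left general environments aside.

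Later work on intermediate levels has stayed within family (I). When $\log W$ has finite variance, the range $j_n=o((\log n)^{1/3})$ of \cite{BDI} was enlarged to $j_n=o((\log n)^{1/2})$ by Iksanov, Marynych and Samoilenko \cite{IMS}. Stable fluctuations of the underlying branching random walk were obtained by Iksanov, Marynych and Rashytov \cite{IMR}, and the case $\me|\log W|=\infty$ was treated by Braganets and Iksanov \cite{BI}. Both papers require $j_n$ to stay below a certain power of $\log n$. Asymptotic formulae for the associated convolution powers were found in \cite{BIMR,BIM}. We know of no limit theorem for intermediate levels in the environments (II), or (III) with infinite $\Pi$.

We locate the transition for a general environment. The answer depends on whether $m(\theta)=\me\sum_rP_r^\theta$ is finite at its abscissa of convergence $\alpha$. If $m(\alpha)=\infty$, the picture proposed in \cite{BDI} is correct. If $m(\alpha)<\infty$, it is not, and boundary dominance may set in as soon as $j\to\infty$, however slowly. Both cases occur within family (III).

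Here is an informal explanation. Along the ancestral line of a typical occupied box, the $j$ increments of $-\log P(\cdot)$ are exchangeable, and their sum is much larger than $j$. If $m(\alpha)=\infty$, almost all increments are large. The occupied boxes then descend from very many boxes of the first level, and the randomness below that level averages out. If $m(\alpha)<\infty$, most increments stay bounded and a few absorb the surplus. Then individual boxes of every fixed level keep a positive share of $K_n(j)$.

The proofs use no Fourier analysis, no local limit theorem and no nonlattice assumption. Some ingredients are classical. Level-by-level $L^p$ estimates are standard for the Biggins martingale \cite{Biggins}. Ratio limits are deduced from exponential bounds in the manner of Kingman and Orey \cite{KO}, and the tilted law of the increments is identified as in the Gibbs conditioning principle \cite{Csiszar}. The new ingredients are an inequality valid for all $n$ and $j$ (Theorem \ref{thm:ineq}) and two estimates of convolution powers that are uniform in the power (Lemmas \ref{lem:shift} and \ref{lem:karamata}).

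\section{Main results}\label{sec:results}

We assume that $\mmp\{\max_rP_r<1\}>0$, and we omit boxes of zero weight from all sums. The letters $c,C$ denote positive constants whose values may change, $\|\cdot\|_p$ is the $L^p$ norm, and $\fdd$ is weak convergence of finite-dimensional distributions. Put
\[
m(\theta):=\me\sum_r P_r^\theta,\qquad \alpha:=\inf\{\theta\geq0: m(\theta)<\infty\}\in[0,1].
\]
If $m(\theta)<\infty$, let $M(\theta)$ be the a.s.\ limit of the Biggins martingale $M_k(\theta):=m(\theta)^{-k}\sum_{|v|=k}P(v)^\theta$. For $a>0$, let $\theta_a$ be a point at which $\theta a+\log m(\theta)$ attains its minimum over $[0,1]$.

Our only standing assumption is that, for some $p\in(1,2]$,
\begin{equation}\label{moment}
\|K_n(1)\|_p=O(\me K_n(1)),\quad n\to\infty.
\end{equation}
It holds with $p=2$ for all environments (I)--(III); see Section \ref{sec:main}.

We need a way to measure fluctuations. Put $Y(t):=\sum_r(1-\exp(-e^tP_r))$. Call $\psi:\mr\to(0,\infty)$ a {\it gauge} if $\psi$ is nondecreasing, $e^{-t}\psi(t)$ is nonincreasing, and
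\[
\|Y(t)-\me Y(t)\|_p\leq\psi(t)\leq C\,\me Y(t),\quad t\in\mr.
\]
Set $\psi_j(t):=\me\sum_{|v|=j-1}\psi(t+\log P(v))$. Then $\psi_j(\log n)\leq C\,\me K_n(j)$, and the first level contributes
\begin{equation}\label{rootsize}
\|\me[K_n(j)|\cF_1]-\me K_n(j)\|_p\leq\psi_j(\log n)+1.
\end{equation}
Under \eqref{moment} a multiple of $\me Y$ is a gauge. These facts are checked in Lemma \ref{lem:basic}.

Two regularity conditions will appear. The first is
\begin{equation}\label{potter}
\sup_{n\leq n'}\Big(\frac{n}{n'}\Big)^\theta\,\frac{\me K_{n'}(1)}{\me K_n(1)}<\infty\quad\text{for every }\theta>\alpha.
\end{equation}
It holds whenever $\me K_n(1)$ has the order of a regularly or slowly varying sequence. The second is
\begin{equation}\label{oreg}
\me K_n(1)\asymp n^\alpha\ell(\log n)\quad\text{for a nonincreasing }\ell>0\text{ with }\ell(x)=O(\ell(2x)).
\end{equation}

\begin{thm}\label{thm:main}
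Assume \eqref{moment}. There is a sequence $\omega_n=o(\log n)$, depending only on the law of the environment, for which the following statements hold.

\noindent {\rm (a)} Let $m(\alpha)=\infty$, and let $(j_n)$ be an intermediate sequence with $j_n\geq\omega_n$. Then, for every gauge $\psi$,
\begin{equation}\label{rootdom}
\|K_n(j_n)-\me[K_n(j_n)|\cF_1]\|_p=o(\psi_{j_n}(\log n)).
\end{equation}
In particular, the left-hand side is $o(\me K_n(j_n))$. Under \eqref{potter} this holds for all intermediate sequences.

\noindent {\rm (b)} Let $m(\alpha)<\infty$, and let $(j_n)$ be an intermediate sequence with $j_n\geq\omega_n$. Then
\[
K_n(j_n)/\me K_n(j_n)\to M(\alpha)\quad\text{in }L^1.
\]
If $\alpha=0$, or under \eqref{oreg}, this holds for all intermediate sequences.

\noindent {\rm (c)} If $\log n/j_n\to a\in(0,\infty)$, then $K_n(j_n)/\me K_n(j_n)\to M(\theta_a)$ in $L^1$.
\end{thm}

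Part (c) is included to complete the picture. It is an $L^1$ counterpart of the strong laws in \cite{Bertoin,IM}.

\begin{rem}\label{rem:iff}
Suppose that $M(\theta)$ appears as a limit in (b) or (c) and that $\sum_rP_r^\theta$ is not a.s.\ constant. Given $\cF_k$, the increment $M_{k+1}(\theta)-M_k(\theta)$ is a nonempty sum of independent nondegenerate variables. Hence, for every $k$,
\[
\frac{\me|K_n(j_n)-\me[K_n(j_n)|\cF_k]|}{\me K_n(j_n)}\to\me|M(\theta)-M_k(\theta)|>0,
\]
so that no fixed number of levels determines $K_n(j_n)$. Consequently, if \eqref{moment} and \eqref{potter} hold and $\sum_rP_r^\alpha$ is not a finite constant, then {\it \eqref{rootdom} holds in all intermediate levels if and only if $m(\alpha)=\infty$}.
\end{rem}

The threshold $\omega_n$ cannot be dropped from (a), nor can it be chosen independently of the environment.

\begin{assertion}\label{prop:sharp}
For every intermediate sequence $(j_n)$ there is an environment satisfying \eqref{moment}, with $\alpha=0$ and $m(0)=\infty$, such that $K_n(j_n)/\me K_n(j_n)\to M(\theta)$ in $L^1$ along a subsequence. Here $\theta\in(0,1)$ and $\sum_rP_r^\theta$ is not a.s.\ constant.
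\end{assertion}

We now turn to limit laws under root dominance. Put
\[
N(x):=\#\{r:P_r\geq e^{-x}\},\qquad V(x):=\me N(x).
\]
For positive numbers $j_n\to\infty$ with $j_n=o(\log n)$, write
\[
\tau_n:=\frac{\log n}{j_n},\qquad \cK_n(u):=\frac{K_n(\lfloor j_nu\rfloor)}{\me K_n(\lfloor j_nu\rfloor)}-1,\quad u>0.
\]

\begin{thm}\label{thm:transfer}
Let $V$ be regularly varying at $\infty$ with index $\beta>0$. Let $b:[0,\infty)\to(0,\infty)$ be nondecreasing and regularly varying, with $b(x)=O(V(x))$ as $x\to\infty$. Assume that $\|N(x)-V(x)\|_p=O(b(x))$ for some $p\in(1,2]$ and that, as $x\to\infty$,
\begin{equation}\label{firstlevel}
\Big(\frac{N(xy)-V(xy)}{b(x)}\Big)_{y>0}\ \fdd\ (\cX(y))_{y>0},
\end{equation}
where $\cX$ is continuous in probability. Then, whenever $j_n\to\infty$ and $j_n=o(\log n)$,
\[
\Big(\frac{V(\tau_n)}{b(\tau_n)}\,\cK_n(u)\Big)_{u>0}\ \fdd\ \Big(\frac{(\beta u)^{\beta+1}}{\Gamma(\beta+1)}\int_0^\infty e^{-\beta uy}\cX(y)\,\dd y\Big)_{u>0}.
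\]
\end{thm}

The integral exists in $L^1$. The theorem requires neither a second-order expansion of $V$ nor tightness in \eqref{firstlevel}. The first corollary concerns environments with polynomial decay.

\begin{cor}\label{cor:power}
Let $(j_n)$ be any intermediate sequence.

\noindent {\rm (a)} Assume \eqref{moment}, \eqref{potter} and $m(\alpha)=\infty$. If $K_n(1)/\me K_n(1)\to\Lambda$ in probability, then $K_n(j_n)/\me K_n(j_n)\to\Lambda$ in $L^1$.

\noindent {\rm (b)} In the environment {\rm (II)}, $K_n(j_n)/\me K_n(j_n)\to D/\me D$ in $L^1$, where $D:=\lim_n n^{-\alpha}K_n(1)$ is the $\alpha$-diversity of the first level.

\noindent {\rm (c)} In the environment {\rm (III)}, let $\Pi((x,\infty))\sim x^{-\alpha}|\log x|^{-\varrho}$ as $x\to0+$, where $\alpha\in(0,1)$ and $\varrho\in\mr$. Put $I:=\int_0^\infty e^{-\alpha X(s)}\dd s$. Then, in $L^1$,
\[
\frac{K_n(j_n)}{\me K_n(j_n)}\to\begin{cases} I/\me I,&\varrho\leq1,\\ M(\alpha),&\varrho>1.\end{cases}
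\]
For $\varrho>1$ the limit is not $\cF_k$-measurable for any $k$.
\end{cor}

In the second corollary $\xi_r:=|\log W_r|$ and $R_k:=\xi_1+\cdots+\xi_k$. Nothing is assumed about $\log(1-W)$.

\begin{cor}\label{cor:log}
Let $j_n\to\infty$ and $j_n=o(\log n)$.

\noindent {\rm (a)} Every environment {\rm (I)} satisfies \eqref{rootdom} in all intermediate levels.

\noindent {\rm (b)} In the environment {\rm (I)}, let $\bar\xi:=\me\xi_1<\infty$. Suppose that $(R_k-k\bar\xi)/b(k)$ converges in distribution to $L(1)$, where $L$ is a nondegenerate centered $\kappa$-stable L\'evy process, $\kappa\in(1,2]$, and $b$ is nondecreasing and regularly varying with index $1/\kappa$. Then
\[
\Big(\frac{\tau_n}{b(\tau_n)}\,\cK_n(u)\Big)_{u>0}\ \fdd\ \Big(-\bar\xi^{-1/\kappa}u\int_0^\infty e^{-uy}\,\dd L(y)\Big)_{u>0}.
\]

\noindent {\rm (c)} In the environment {\rm (I)}, let $\mmp\{\xi_1>x\}$ be regularly varying with index $-\kappa\in(-1,0)$. Let $L$ be the subordinator with $\me e^{-sL(1)}=\exp(-s^\kappa)$. Then
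\[
(1+\cK_n(u))_{u>0}\ \fdd\ \Big((\kappa u)^\kappa\int_0^\infty e^{-\kappa uL(s)}\,\dd s\Big)_{u>0}.
\]

\noindent {\rm (d)} In the environment {\rm (III)}, let $\bar\xi:=\me X(1)$ and $\sigma^2:={\rm Var}\,X(1)<\infty$. Suppose that $z\mapsto\Pi((e^{-z},\infty))$ is regularly varying at $\infty$ with index $\beta-1>0$ (for a gamma subordinator, $\beta=2$). Then, with $B$ a standard Brownian motion,
\[
(\tau_n^{1/2}\cK_n(u))_{u>0}\ \fdd\ \Big(\sigma\bar\xi^{-1/2}\beta u\int_0^\infty e^{-\beta uy}\,\dd B(y)\Big)_{u>0}.
\]
\end{cor}

The limit processes in (b) and (c) were identified, for restricted ranges of levels, in \cite{BDI,IMS,IMR} and \cite{BI}, respectively. Our results are normalized by the exact mean $\me K_n(j)$. We do not address almost sure convergence, or tightness in the parameter $u$.

\section{Limit theorems for the underlying branching random walk}\label{sec:brw}

The variables $S(v):=-\log P(v)$ form a branching random walk. Let $\mu$ be the intensity measure of its first generation, so that $V(x)=\mu([0,x])$ and $m(\theta)=\int e^{-\theta x}\mu(\dd x)$. The $j$th generation has intensity $\mu_j:=\mu^{\ast j}$, with $\mu_0=\delta_0$. We write $\mu_j\ast g(t):=\int g(t-x)\mu_j(\dd x)$. Since $m(1)=1$, there is a random walk $(\hat S_k)$ such that $\hat S_k$ has law $e^{-x}\mu_k(\dd x)$. Note that $\me e^{-\hat S_k}=m(2)^k$ and $m(2)<1$.

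Put
\[
\Phi_0(t):=1-\exp(-e^t),\qquad Y_j(t):=\sum_{|v|=j}\Phi_0(t-S(v)),\qquad\Phi_j:=\me Y_j=\mu_j\ast\Phi_0.
\]
Thus $Y=Y_1$ and $\psi_j=\mu_{j-1}\ast\psi$. For $k\leq j$,
\begin{equation}\label{cond}
\me[Y_j(t)|\cF_k]=\sum_{|v|=k}\Phi_{j-k}(t-S(v)).
\end{equation}
We shall often use the inequalities
\begin{equation}\label{elem}
\tfrac12\min(1,e^t)\leq\Phi_0(t)\leq\min(1,e^t),\qquad \Phi_j(t)\leq e^{\theta t}m(\theta)^j\quad(0\leq\theta\leq1).
\end{equation}

Let $\cG$ be the class of nondecreasing $g:\mr\to(0,\infty)$ for which $e^{-t}g(t)$ is bounded and nonincreasing. It contains $\Phi_0$ and all gauges. If $g\in\cG$, then $\log g$ is $1$-Lipschitz, $g\geq g(0)\Phi_0$ and $\mu\ast g\in\cG$. Moreover $\mu\ast g(t)\geq g(t)\int e^{-x}\mu(\dd x)=g(t)$. In particular,
\begin{equation}\label{sandwich}
\Phi_{j-1}\leq\Phi_j,\qquad c\,\Phi_{j-1}\leq\psi_j\leq C\,\Phi_j,\qquad j\in\mn,
\end{equation}
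with constants independent of $j$.

Our first result holds for all levels and all numbers of balls.

\begin{thm}\label{thm:ineq}
Let $\psi$ be a gauge. For $0\leq l<j$ and $t\in\mr$,
\[
\|Y_j(t)-\me[Y_j(t)|\cF_l]\|_p\leq C_0\,\psi_j(t)\Big(\min\Big\{m(2)^l,\frac{\psi_{j-l}(t)}{\psi_j(t)}\Big\}\Big)^{1-1/p},
\]
where $C_0^p=4/(1-m(2)^{p-1})$.
\end{thm}

The next two results are criteria for root and boundary dominance. In both of them $j\to\infty$ and $t\geq0$ vary along a sequence.

\begin{thm}\label{thm:root}
Let $\psi$ be a gauge and put $i:=j-1$. Suppose that
\begin{equation}\label{growth}
\big(\Phi_{i-\lceil\varepsilon i\rceil}(t)/\Phi_i(t)\big)^{1/i}\to0\quad\text{for every }\varepsilon\in(0,1/2).
\end{equation}
Then $\psi_{j-1}(t)=o(\psi_j(t))$ and $\Phi_j(t)^{1/2}=o(\psi_j(t))$.
\end{thm}

For $g\in\cG$ define a probability measure on $[0,\infty)^j$ by
\[
\mq^g_{j,t}(\dd x):=\frac{g(t-x_1-\cdots-x_j)}{\mu_j\ast g(t)}\,\mu(\dd x_1)\cdots\mu(\dd x_j),
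\]
and put $\mq_{j,t}:=\mq_{j,t}^{\Phi_0}$. The coordinates are exchangeable under these measures. Given $\theta\in[0,1]$ with $m(\theta)<\infty$, let $\nu_\theta(\dd x):=e^{-\theta x}\mu(\dd x)/m(\theta)$. For a Borel set $H$ and $\varepsilon>0$, let
\[
E_j(H,\varepsilon):=\big\{x\in[0,\infty)^j:\ |j^{-1}\#\{l:x_l\in H\}-\nu_\theta(H)|>\varepsilon\big\}.
\]
Hoeffding's inequality gives
\begin{equation}\label{hoeffding}
\nu_\theta^{\otimes j}(E_j(H,\varepsilon))\leq2e^{-2\varepsilon^2j}.
\end{equation}
For large $j$, deleting one coordinate maps $E_j(H,\varepsilon)$ into $E_{j-1}(H,\varepsilon/2)$.

\begin{thm}\label{thm:boundary}
Assume \eqref{moment}. If $\mq_{j,t}(E_j(H,\varepsilon))\to0$ for all $H$ and $\varepsilon$, then $Y_j(t)/\Phi_j(t)\to M(\theta)$ in $L^1$. The hypothesis is satisfied, with an exponential rate in $j$, if
\begin{equation}\label{saddle}
\Phi_j(t)\geq e^{-o(j)}e^{\theta t}m(\theta)^j.
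\end{equation}
\end{thm}

The last result describes the contribution of the first level.

\begin{thm}\label{thm:first}
Under the assumptions of Theorem \ref{thm:transfer}, let $t=\log n$, $\tau=\tau_n$ and $i=i(u):=\lfloor j_nu\rfloor-1$. Then, for every $u>0$,
\begin{equation}\label{means}
\Phi_{i+1}(t)\sim\frac{\Gamma(\beta+1)}{(\beta u)^\beta}V(\tau)\Phi_i(t),\qquad\int_0^\infty b(x)\Phi_i'(t-x)\,\dd x=O(b(\tau)\Phi_i(t)).
\end{equation}
Furthermore,
\[
\Big(\frac{\me[Y_{i+1}(t)|\cF_1]-\Phi_{i+1}(t)}{b(\tau)\Phi_i(t)}\Big)_{u>0}\ \fdd\ \Big(\beta u\int_0^\infty e^{-\beta uy}\cX(y)\,\dd y\Big)_{u>0}.
\]
\end{thm}

Four lemmas are collected in Section \ref{sec:aux}. The theorems above are proved in Section \ref{sec:brwproofs}, and the statements of Section \ref{sec:results} are derived from them in Section \ref{sec:main}.

\section{Auxiliary tools}\label{sec:aux}

\subsection{Results}

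\begin{lemma}\label{lem:basic}
{\rm (a)} For $n,j\in\mn$ and $t=\log n$,
\[
0\leq\me[K_n(j)|\cF_j]-Y_j(t)\leq1,\qquad\|K_n(j)-Y_j(t)\|_2\leq C\Phi_j(t)^{1/2}.
\]
Also, $\Phi_j(t)\to\infty$ as $j,t\to\infty$.

\noindent {\rm (b)} Condition \eqref{moment} holds if and only if a gauge exists. In that case a multiple of $\Phi_1$ is a gauge, and every gauge satisfies \eqref{rootsize}.

\noindent {\rm (c)} For $\theta\in(0,1)$, $m(\theta)<\infty$ if and only if $\sum_nn^{-1-\theta}\me K_n(1)<\infty$.
\end{lemma}

By (c), if $\me K_n(1)$ has the order of a regularly varying sequence, then the index is $\alpha$. Condition \eqref{potter} then follows from Potter's bound \cite[Theorem 1.5.6]{BGT}.

\begin{lemma}\label{lem:ld}
Put $F(a):=\theta_aa+\log m(\theta_a)$. Then $j^{-1}\log\Phi_j(aj)\to F(a)$ as $j\to\infty$, locally uniformly in $a>0$. Moreover, $\theta_a\geq\alpha$, and $m(\theta_a)\to m(\alpha)$ as $a\to\infty$.
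\end{lemma}

In the next lemma it is essential that the factor $2^l$ does not depend on $\theta$.

\begin{lemma}\label{lem:shift}
Assume \eqref{potter} and let $\alpha<\theta<1$. There are $C_\theta,z_\theta>0$ such that
\[
\Phi_l(t)\leq C_\theta\,l\,2^le^{\theta s}\Phi_l(t-s)\quad\text{for }l\in\mn,\ s\geq0,\ t\geq2s+lz_\theta.
\]
\end{lemma}

The last lemma is a version of Karamata's theorem that is uniform over convolution powers. Put $V_i(t):=\mu_i([0,t])$.

\begin{lemma}\label{lem:karamata}
Let $V$ be regularly varying with index $\beta>0$. As $s/i\to\infty$, uniformly in $i\in\mn$ and $t\geq s$,
\begin{equation}\label{karamata}
\Phi_i(s)\sim V_i(s),\qquad\frac{V_i(t)}{V_i(s)}=(1+o(1))\Big(\frac ts\Big)^{\beta i(1+o(1))}.
\end{equation}
\end{lemma}

\subsection{Proofs of auxiliary results}

\begin{proof}[Proof of Lemma \ref{lem:basic}]
(a) For $x\in[0,1]$ we have $(1-x)^ne^{nx}\geq(1-x^2)^n\geq1-nx^2$. Hence
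\[
0\leq e^{-nx}-(1-x)^n\leq nx^2e^{-nx}\leq x.
\]
Summation over $x=P(v)$, $|v|=j$, gives the first assertion. Given $\cF_j$, the occupancy indicators of distinct boxes are negatively correlated, because $(1-x-y)^n\leq(1-x)^n(1-y)^n$. So the conditional variance of $K_n(j)$ is at most its conditional mean. As $\Phi_j(t)\geq1/2$ for $t\geq0$, the second assertion follows. The third follows from $\hat S_j\to\infty$ a.s.\ and
\begin{equation}\label{lowerphi}
\Phi_j(t)=\me\,e^{\hat S_j}\Phi_0(t-\hat S_j)\geq\tfrac12\,\me\exp(\min(\hat S_j,t)).
\end{equation}

(b) By (a), \eqref{moment} is equivalent to the bound $\|Y_1(t)\|_p\leq C\Phi_1(t)$ for $t=\log n$, $n\in\mn$. This bound extends to all $t\geq0$ because $Y_1\in\cG$ a.s. It holds for $t<0$ because $Y_1(t)\leq e^t\leq2\Phi_1(t)$. This proves the first two claims. By \eqref{cond},
\begin{equation}\label{rootconv}
\me[Y_j(t)|\cF_1]=\mu_{j-1}\ast Y_1(t),
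\end{equation}
so \eqref{rootsize} follows from Minkowski's inequality and (a).

(c) Use (a) and the identity $\int_\mr e^{-\theta t}\Phi_1(t)\,\dd t=\theta^{-1}\Gamma(1-\theta)m(\theta)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:ld}]
The upper bound is contained in \eqref{elem}. Let $J$ be the Legendre transform of the convex lower semicontinuous function $\lambda\mapsto\log\me e^{\lambda\hat S_1}=\log m(1-\lambda)$. The lower bound in Cram\'er's theorem needs no moment assumptions \cite[Theorem 2.2.3]{DZ}. Together with \eqref{lowerphi} it gives
\[
\liminf_{j\to\infty}j^{-1}\log\Phi_j(aj)\geq\sup_x\big(\min(x,a)-J(x)\big)=\sup_x\min_{\theta\in[0,1]}\big(\theta a+(1-\theta)x-J(x)\big).
\]
The last expression in parentheses is affine in $\theta$, and it is concave and upper semicontinuous in $x\in\{J<\infty\}$. By the minimax theorem \cite{Sion} we may interchange $\sup$ and $\min$. Since $\sup_x((1-\theta)x-J(x))=\log m(\theta)$, the result is $F(a)$. The convergence is locally uniform because $a\mapsto j^{-1}\log\Phi_j(aj)$ is $1$-Lipschitz.

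Clearly $m(\theta_a)<\infty$, so $\theta_a\geq\alpha$. As $m\geq1$ on $[0,1]$, we have $\theta_a\leq\theta+a^{-1}\log m(\theta)$ for every $\theta\in[0,1]$. Thus $\theta_a\to\alpha$, and $m(\theta_a)\to m(\alpha)$ by monotone convergence.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:shift}]
If $x>w$, then $\Phi_0(z-x)\leq e^{z-x}\leq2e^{z-w}\Phi_0(w-x)$. Hence, in any environment,
\begin{equation}\label{tail}
\int_{(w,\infty)}\Phi_0(z-x)\mu(\dd x)\leq\min\{\Phi_1(z),\,2e^{z-w}\Phi_1(w)\},\quad z\in\mr,\ w\geq0.
\end{equation}
Condition \eqref{potter} gives $\Phi_1(y+w)\leq Ce^{\theta w}\Phi_1(y)$ for $y,w\geq0$. Use the first bound in \eqref{tail} when $z\geq w$. When $z<w$, use the second bound and $e^{z-w}\leq2\Phi_1(z-w)$. In both cases
\begin{equation}\label{onestep}
\int_{(w,\infty)}\Phi_0(z-x)\mu(\dd x)\leq Ce^{\theta w}\Phi_1(z-w).
\end{equation}

Choose $z_\theta$ with $\int_{(z_\theta,\infty)}e^{-\theta x}\mu(\dd x)\leq1$, and call a coordinate large if it exceeds $z_\theta$. We split the integral
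\[
\Phi_l(t)=\int\Phi_0(t-x_1-\cdots-x_l)\,\mu^{\otimes l}(\dd x)
\]
into two parts. If the large coordinates add up to at most $s$, then $\sum_hx_h\leq s+lz_\theta\leq t-s$. The integrand is then at most $2\Phi_0(t-s-\sum_hx_h)$, so this part is at most $2\Phi_l(t-s)$.

Otherwise there are a set $A$ of indices of large coordinates and an index $a\notin A$ such that
\[
y:=\sum_{h\in A}x_h\leq s<y+x_a.
\]
Fix $(A,a)$ and integrate over $x_a$, using \eqref{onestep} with $w=s-y$. Then integrate freely over the coordinates outside $A\cup\{a\}$. The result is at most
\[
Ce^{\theta(s-y)}\Phi_{l-|A|}(t-s)\leq Ce^{\theta s}e^{-\theta y}\Phi_l(t-s).
\]
By the choice of $z_\theta$, the integral of $e^{-\theta y}$ over the coordinates in $A$ is at most $1$. There are at most $l2^l$ pairs $(A,a)$, which completes the proof.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:karamata}]
Put
\[
\bar V_i(t):=\int_0^tV_i(x)\,\dd x,\qquad D_i(t):=\int_{[0,t]}x\,\mu_i(\dd x)=tV_i(t)-\bar V_i(t),
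\]
all functions being zero on the negative half-line. Then $V_i=\mu_{i-1}\ast V$ and $\bar V_i=\mu_{i-1}\ast\bar V_1$. By the symmetry of the $i$ summands, $D_i=i\,\mu_{i-1}\ast D_1$.

Karamata's theorem \cite[Proposition 1.5.8]{BGT} gives $D_1(z)\sim\beta\bar V_1(z)$ as $z\to\infty$. Also, $D_1(z)$ and $\bar V_1(z)$ lie between $0$ and $zV(z)$. So for every $\varepsilon>0$ there is $C_\varepsilon$ with
\[
|D_1-\beta\bar V_1|\leq\varepsilon\bar V_1+C_\varepsilon V\quad\text{on }\mr.
\]
Convolving with $i\mu_{i-1}$, we obtain for all $i$ and $t$
\[
|tV_i(t)-(1+\beta i)\bar V_i(t)|\leq\varepsilon i\bar V_i(t)+C_\varepsilon iV_i(t).
\]
Therefore $V_i(t)/\bar V_i(t)\sim(1+\beta i)/t$ uniformly as $t/i\to\infty$. Integration of this logarithmic derivative yields $\bar V_i(t)/\bar V_i(s)=(t/s)^{(1+\beta i)(1+o(1))}$. The second relation in \eqref{karamata} follows.

In particular, as $s/i\to\infty$, the ratio $V_i(s+x)/V_i(s)$ tends to $1$ for each $x\in\mr$ and is eventually bounded by $2\max(1,e^{x/2})$. Now $\Phi_i(s)=\int_\mr V_i(s+x)\Phi_0'(-x)\,\dd x$, and $\Phi_0'(-x)$ is a probability density bounded by $e^{-x}$. Dominated convergence gives the first relation.
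\end{proof}

\section{Proofs of Theorems \ref{thm:ineq}--\ref{thm:first}}\label{sec:brwproofs}

\begin{proof}[Proof of Theorem \ref{thm:ineq}]
Let $\Delta_k:=\me[Y_j(t)|\cF_{k+1}]-\me[Y_j(t)|\cF_k]$. By \eqref{cond},
\[
\Delta_k=\sum_{|v|=k}\mu_{j-k-1}\ast(Y_1^{(v)}-\Phi_1)(t-S(v)),
\]
where $Y_1^{(v)}$ is the copy of $Y_1$ built from $(P_r(v))_r$. Given $\cF_k$, the summands are independent and centered. By Minkowski's inequality their conditional $L^p$ norms are at most $\psi_{j-k}(t-S(v))$.

The von Bahr--Esseen inequality \cite{vBE} states that $\me|\sum_kZ_k|^p\leq2\sum_k\me|Z_k|^p$ for martingale differences $Z_k$ and $p\in[1,2]$. Applying it across levels and then within each level, we get
\begin{equation}\label{vbe}
\me|Y_j(t)-\me[Y_j(t)|\cF_l]|^p\leq4\sum_{k=l}^{j-1}\mu_k\ast(\psi_{j-k}^p)(t).
\end{equation}

Let $g\in\cG$. The function $h(x):=e^xg(t-x)$ is bounded and nondecreasing, and $\me h(\hat S_k)=\mu_k\ast g(t)$. The functions $g(t-x)^{p-1}$ and $e^{-x}$ are nonincreasing in $x$. Chebyshev's covariance inequality and Jensen's inequality therefore give
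\begin{align}
\mu_k\ast(g^p)(t)&=\me\big[h(\hat S_k)g(t-\hat S_k)^{p-1}\big]\leq\mu_k\ast g(t)\,\big(\me g(t-\hat S_k)\big)^{p-1},\label{cheb1}\\
\me g(t-\hat S_k)&=\me\big[h(\hat S_k)e^{-\hat S_k}\big]\leq m(2)^k\,\mu_k\ast g(t).\label{cheb2}
\end{align}
Take $g=\psi_{j-k}$, so that $\mu_k\ast g=\psi_j$. Apply \eqref{cheb2} to the last $k-l$ steps of $\hat S_k$. Then bound the first $l$ steps either by \eqref{cheb2} or by monotonicity. This gives
\[
\me\psi_{j-k}(t-\hat S_k)\leq m(2)^{k-l}\,\me\psi_{j-l}(t-\hat S_l)\leq m(2)^{k-l}\min\{m(2)^l\psi_j(t),\psi_{j-l}(t)\}.
\]
Insert this into \eqref{cheb1} and sum the geometric series in \eqref{vbe}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:root}]
Fix $z$ with $V(z)>0$. Put $\mq:=\mq^\psi_{i,t}$ and $k:=\lceil\varepsilon i\rceil+1$. By exchangeability and \eqref{sandwich},
\begin{align*}
\mq\{\#\{l:x_l\leq z\}\geq k\}&\leq2^i\,\mq\{x_1,\ldots,x_k\leq z\}\leq2^iV(z)^k\,\frac{\psi_{j-k}(t)}{\psi_j(t)}\\
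&\leq C2^iV(z)^k\,\frac{\Phi_{i-\lceil\varepsilon i\rceil}(t)}{\Phi_i(t)}.
\end{align*}
The right-hand side tends to zero by \eqref{growth}. Hence
\[
\mq\{x_1\leq z\}=i^{-1}\me_\mq\#\{l:x_l\leq z\}\leq\varepsilon+o(1).
\]
Since $\varepsilon$ is arbitrary, $\mq\{x_1\leq z\}\to0$. On the other hand,
\[
\mq\{x_1\leq z\}=\int_{[0,z]}\frac{\psi_{j-1}(t-x)}{\psi_j(t)}\,\mu(\dd x)\geq e^{-z}V(z)\frac{\psi_{j-1}(t)}{\psi_j(t)}.
\]
This proves the first assertion.

For $t,x,y\geq0$ we have $\min(1,e^{t-x-y})\leq\min(1,e^{t-x})\min(1,e^{t-y})$. So $\Phi_j(t)\leq4\Phi_1(t)\Phi_i(t)$ by \eqref{elem}. By \eqref{growth} and \eqref{sandwich}, $\Phi_1(t)=o(\Phi_i(t))$ and $\Phi_i(t)=O(\psi_j(t))$. The second assertion follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:boundary}]
Since $\Phi_0(z)\leq e^{\theta z}$, condition \eqref{saddle} implies $\mq_{j,t}\leq e^{o(j)}\nu_\theta^{\otimes j}$. The last assertion of the theorem thus follows from \eqref{hoeffding}.

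Fix $k$ and Borel sets $H_1,\ldots,H_k$. By exchangeability, $\mq_{j,t}\{x_1\in H_1,\ldots,x_k\in H_k\}$ differs by $O(k^2/j)$ from the expected product of the empirical frequencies of these sets. It therefore tends to $\prod_l\nu_\theta(H_l)$.

With respect to $\mu^{\otimes k}$, the law of $(x_1,\ldots,x_k)$ and the measure $\nu_\theta^{\otimes k}$ have densities
\[
f_j(s):=\Phi_{j-k}(t-s)/\Phi_j(t)\quad\text{and}\quad f(s):=e^{-\theta s}m(\theta)^{-k},
\]
where $s=x_1+\cdots+x_k$. Both $\log f_j$ and $\log f$ are $1$-Lipschitz. Taking for $H_l$ short intervals around points of the support of $\mu$, we conclude that $f_j\to f$ $\mu_k$-a.e. By \eqref{cond} and Scheff\'e's lemma,
\[
\me\Big|\frac{\me[Y_j(t)|\cF_k]}{\Phi_j(t)}-M_k(\theta)\Big|\leq\int|f_j-f|\,\dd\mu_k\to0.
\]
Theorem \ref{thm:ineq} with $\psi=C\Phi_1$ now yields
\[
\limsup\me|Y_j(t)/\Phi_j(t)-M_k(\theta)|\leq Cm(2)^{k(1-1/p)},
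\]
with $C$ independent of $k$. Hence $(M_k(\theta))_k$ is a Cauchy sequence in $L^1$, and $Y_j(t)/\Phi_j(t)$ converges in $L^1$ to its limit $M(\theta)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:first}]
Write $j$ for $j_n$. Let $\pi=\pi_{n,u}$ be the probability measure on $(0,\infty)$ with
\[
\pi((y,\infty))=\Phi_i(t-\tau y)/\Phi_i(t).
\]

\noindent {\sc Step 1: the measures $\pi$}. Since $t-\tau y=t(1-y/j)$ and $i/j\to u$, Lemma \ref{lem:karamata} shows that $\pi((y,\infty))\to e^{-\beta uy}$. We claim that, for large $n$,
\begin{equation}\label{pitail}
\pi((y,\infty))\leq Ce^{-cy},\quad y\geq0.
\end{equation}
For $y\leq j/2$ this follows from \eqref{karamata}. It extends to $y\leq2j$ by monotonicity, with a smaller $c$. For $y>2j$ we have $\Phi_i(t-\tau y)\leq e^{t-\tau y}\leq e^{-\tau y/2}$ and $\Phi_i(t)\geq1/2$.

Let $f\geq0$ be nondecreasing and regularly varying with index $\rho$. Then $f(\tau y)/f(\tau)\leq C(1+y)^{\rho+1}$ for large $\tau$, and consequently
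\[
\int_0^\infty f(x)\Phi_i'(t-x)\,\dd x=\Phi_i(t)\int f(\tau y)\,\pi(\dd y)\sim\Phi_i(t)f(\tau)\frac{\Gamma(\rho+1)}{(\beta u)^\rho}.
\]
By \eqref{cond} and Fubini's theorem, $\me[Y_{i+1}(t)|\cF_1]=\int_0^\infty N(x)\Phi_i'(t-x)\,\dd x$. Taking $f=V$ and $f=b$ proves \eqref{means}. Moreover, the process in the theorem equals $\int\cX_\tau(y)\,\pi_{n,u}(\dd y)$, where
\[
\cX_\tau(y):=(N(\tau y)-V(\tau y))/b(\tau).
\]

\noindent {\sc Step 2: equicontinuity}. We adapt a standard proof of the uniform convergence theorem \cite[Section 1.2]{BGT}. Let $\gamma$ be the index of $b$. Since $N(x)\leq e^x$, the variables $Z(x):=(N(x)-V(x))/b(x)$, $x\geq0$, are bounded in $L^p$. Thus
\begin{equation}\label{Xbound}
\|\cX_\tau(y)\|_p\leq C(1+y)^{\gamma+1}
\end{equation}
for large $\tau$. By Fatou's lemma the same bound holds for $\cX$, which is therefore continuous in $L^1$.

Put $d(x,x'):=\me|Z(x)-Z(x')|$. By \eqref{firstlevel} and uniform integrability, as $x\to\infty$,
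\[
d(x,xw)\to r(w):=\me|\cX(1)-w^{-\gamma}\cX(w)|,\quad w>0.
\]
Also $r(w)\to0$ as $w\to1$. Let $x\to\infty$ and $x'/x\to1$. For $\delta>0$ the triangle inequality gives
\[
d(x,x')\leq\frac1\delta\int_1^{1+\delta}\big(d(x,xw)+d(x',xw)\big)\,\dd w.
\]
Substitute $w'=wx/x'$ in the second term and use bounded convergence. This gives $\limsup d(x,x')\leq2\delta^{-1}\int_1^{1+\delta}r(w)\,\dd w$, whence $d(x,x')\to0$. Since $b(\tau y)/b(\tau)\to y^\gamma$ locally uniformly, it follows that for every $A>1$
\begin{equation}\label{equi}
\lim_{\delta\to0}\limsup_{\tau\to\infty}\ \sup_{y,y'\in[1/A,A],\ |y-y'|\leq\delta}\me|\cX_\tau(y)-\cX_\tau(y')|=0.
\end{equation}

\noindent {\sc Step 3: conclusion}. By Step 1 and \eqref{Xbound}, the part of $\int\cX_\tau\,\dd\pi$ outside $[1/A,A]$ is small in $L^1$ when $A$ and then $n$ are large. By \eqref{equi}, the remaining part is close in $L^1$ to a finite sum $\sum_l\cX_\tau(y_l)\pi((y_l,y_{l+1}])$ over a fine partition. By \eqref{firstlevel} and Step 1 these sums converge in distribution, jointly for finitely many $u$, to
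\[
\sum_l\cX(y_l)(e^{-\beta uy_l}-e^{-\beta uy_{l+1}}).
\]
As the mesh tends to zero and $A\to\infty$, the latter sums converge in $L^1$ to $\beta u\int_0^\infty e^{-\beta uy}\cX(y)\,\dd y$.
\end{proof}

\section{Proofs of the main results}\label{sec:main}

Throughout this section $t=\log n$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Write $j=j_n$. By Lemma \ref{lem:basic} and Theorems \ref{thm:ineq} (with $l=1$) and \ref{thm:root}, part (a) follows once \eqref{growth} is verified. By Lemma \ref{lem:basic}, parts (b) and (c) follow once the hypothesis of Theorem \ref{thm:boundary} is verified.

\noindent {\sc Part (c)}. Lemma \ref{lem:ld} gives \eqref{saddle} with $\theta=\theta_a$.

\noindent {\sc Parts (a) and (b) above the threshold}. By Lemma \ref{lem:ld} there is a nondecreasing sequence $a_i\to\infty$ such that
\[
\sup_{1\leq a\leq a_i}|i^{-1}\log\Phi_i(ai)-F(a)|\to0,\quad i\to\infty.
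\]
Put $\omega_n:=1+\min\{i:ia_i\geq\log n\}$. Then $\omega_n\to\infty$ and $\omega_n=o(\log n)$. Let $\omega_n\leq j=o(t)$ and $i\in\{j-1,j\}$. Then $a:=t/i$ tends to $\infty$ and does not exceed $a_i$. Thus
\[
\Phi_i(t)=e^{o(i)}e^{\theta_at}m(\theta_a)^i,\qquad\theta_a\geq\alpha,\qquad m(\theta_a)\to m(\alpha).
\]
If $m(\alpha)<\infty$, this gives \eqref{saddle} with $\theta=\alpha$. If $m(\alpha)=\infty$, then \eqref{elem} gives $\Phi_{i-k}(t)/\Phi_i(t)\leq e^{o(i)}m(\theta_a)^{-k}$, and \eqref{growth} follows.

\noindent {\sc Part (a) under \eqref{potter}}. Note that $\alpha<1$, because $m(1)=1$. Fix $\theta\in(\alpha,1)$ and a large $z$, and put $i=j-1$, $k=\lceil\varepsilon i\rceil$. For large $n$ we have $t\geq2kz+iz_\theta$. Lemma \ref{lem:shift} then yields
\[
\Phi_i(t)\geq\int_{[0,z]^k}\Phi_{i-k}(t-x_1-\cdots-x_k)\,\mu^{\otimes k}(\dd x)\geq\frac{\Phi_{i-k}(t)}{C_\theta\,i\,2^i}\Big(\int_{[0,z]}e^{-\theta x}\mu(\dd x)\Big)^k.
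\]
Let $n\to\infty$ and then $z\to\infty$. The upper limit of the expression in \eqref{growth} is at most $2m(\theta)^{-\varepsilon}$. This tends to zero as $\theta\downarrow\alpha$.

\noindent {\sc Part (b) for $\alpha=0$}. Here $\Phi_j(t)\geq\frac12V(t/j)^j$ and $V(t/j)\to m(0)$. This is \eqref{saddle} with $\theta=0$.

\noindent {\sc Part (b) under \eqref{oreg}, $\alpha>0$}. We have $\Phi_1(z)\asymp e^{\alpha z}\ell(z)$ for large $z$. Put $w:=t/(2j)$, so that $w\to\infty$. Restricting $j-1$ coordinates to $[0,w]$, we obtain
\begin{equation}\label{lowb}
\Phi_j(t)\geq c\,e^{\alpha t}\ell(t)\Big(\int_{[0,w]}e^{-\alpha x}\mu(\dd x)\Big)^{j-1}=e^{-o(j)}e^{\alpha t}\ell(t)m(\alpha)^j.
\end{equation}

We now bound $\Phi_j(t)\,\mq_{j,t}(E_j(H,\varepsilon))$, with $\theta=\alpha$. Points with all coordinates at most $w$ have coordinate sum at most $t/2$. Their contribution is at most
\[
e^{\alpha t/2}m(\alpha)^j\,\nu_\alpha^{\otimes j}(E_j(H,\varepsilon)).
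\]
For the remaining points, choose a coordinate exceeding $w$ and integrate over it first. By \eqref{tail},
\[
\int_{(w,\infty)}\Phi_0(z-x)\mu(\dd x)\leq Ce^{\alpha z}\ell(w),\quad z\in\mr
\]
(use the first bound for $z\geq w$ and the second for $z<w$). So these points contribute at most
\[
Cj\,e^{\alpha t}\ell(w)\,m(\alpha)^{j-1}\,\nu_\alpha^{\otimes(j-1)}(E_{j-1}(H,\varepsilon/2)).
\]
The assumption $\ell(x)=O(\ell(2x))$ gives $\ell(w)\leq Cj^C\ell(t)$ and $e^{-\alpha t/2}\leq C\ell(t)$. Dividing by \eqref{lowb} and using \eqref{hoeffding}, we get $\mq_{j,t}(E_j(H,\varepsilon))\leq e^{o(j)-\varepsilon^2j/2}\to0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:sharp}]
Put $y_n:=\log n-2j_n$ and $q_n:=\lceil\exp((j_n\log n)^{1/2})\rceil$. Then $y_n\sim\log n$, $j_n=o(\log q_n)$ and $\log q_n=o(y_n)$. We can therefore choose $1=n_0<n_1<\cdots$ such that, for $k\geq1$ and $n=n_k$,
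\[
y_n\geq k,\quad\log q_n\leq\frac{y_n}{k},\quad q_ny_ne^{-y_n}\leq\frac{2^{-k-2}}{n_{k-1}},\quad\Big(3+\sum_{1\leq l<k}q_{n_l}\Big)^{j_n}\leq\frac{q_n}{k}.
\]
For every $k\geq1$ the environment has $q_{n_k}$ boxes of weight $e^{-y_{n_k}}$, said to be of type $k$. It also has three boxes of type $0$. Two have weights $W/2$ and $(1-W)/2$, with $W$ uniform on $(0,1)$, and the third takes the remaining mass.

Since $|Y-\me Y|\leq2$, condition \eqref{moment} holds. Clearly $\alpha=0$ and $m(0)=\infty$. Also $-m'(1)=\me\sum_rP_r|\log P_r|\leq3/e+1/4<2$. Hence $\theta:=\theta_2$ lies in $(0,1)$, and $\sum_rP_r^\theta$ is not constant.

Let $n=n_k$ and $j=j_n$. Then $\Phi_j(t)\geq q_n\Phi_{j-1}(2j)\geq q_n/2$. Ancestral lines using only types smaller than $k$ contribute at most $q_n/k$ to $\Phi_j(t)$. Those using a type larger than $k$ contribute at most
\[
jn\sum_{l>k}q_{n_l}e^{-y_{n_l}}\leq j=o(q_n).
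\]
Every other line has a step equal to $y_n=t-2j$. Deleting this step, we find that
\[
\mq_{j,t}(E_j(H,\varepsilon))\leq o(1)+j\,\mq_{j-1,2j}(E_{j-1}(H,\varepsilon/2)).
\]
By Lemma \ref{lem:ld}, the pair $(j-1,2j)$ satisfies \eqref{saddle}. So the last probability decays exponentially in $j$. Theorem \ref{thm:boundary} and Lemma \ref{lem:basic} complete the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:transfer}]
Put $\psi(z):=C_1\int_0^\infty b(x)\Phi_0'(z-x)\,\dd x$. This is a mixture of shifts of $\Phi_0$, so it belongs to $\cG$. Since $Y_1(z)=\int_0^\infty N(x)\Phi_0'(z-x)\,\dd x$, Minkowski's inequality gives $\|Y_1(z)-\Phi_1(z)\|_p\leq\psi(z)$ for large $C_1$. From $b\leq C(V+1)$ we get $\psi\leq C(\Phi_1+\Phi_0)\leq2C\Phi_1$. Thus $\psi$ is a gauge, and \eqref{moment} holds.

Further, $\alpha=0$ and $m(0)=\infty$. By Lemma \ref{lem:karamata}, $\me K_n(1)\sim V(\log n)$, which is slowly varying in $n$. So \eqref{potter} holds. In the notation of Theorem \ref{thm:first}, Theorem \ref{thm:main}(a) and \eqref{means} give
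\[
\|K_n(i+1)-\me[K_n(i+1)|\cF_1]\|_p=o(\psi_{i+1}(t))=o(b(\tau)\Phi_i(t)).
\]
By Lemma \ref{lem:basic}, the variables $\me[K_n(i+1)|\cF_1]-\me K_n(i+1)$ and $\me[Y_{i+1}(t)|\cF_1]-\Phi_{i+1}(t)$ differ by at most $1$. Also $b(\tau)\Phi_i(t)\to\infty$ and $\me K_n(i+1)\sim\Phi_{i+1}(t)$. The assertion now follows from Theorem \ref{thm:first}.
\end{proof}

We next verify \eqref{moment} for the standard families. In (I) and (III), the boxes following a given box form a copy of the environment, independent of the past and multiplied by a factor not exceeding one. Expanding the square therefore gives
\[
\me Y(z)^2\leq\Phi_1(z)+2\Phi_1(z)^2,
\]
and \eqref{moment} with $p=2$ follows from Lemma \ref{lem:basic}. In (II), $n^{-\alpha}K_n(1)$ converges to $D>0$ a.s.\ and in $L^2$ \cite[Theorem 3.8]{Pitman}, which again gives \eqref{moment}.

\begin{proof}[Proof of Corollary \ref{cor:power}]
(a) We have $\Phi_1(\infty)=m(0)=\infty$. By \eqref{moment} and Lemma \ref{lem:basic}, $Y_1(z)/\Phi_1(z)\to\Lambda$ in $L^1$ along $z=\log n$. Since $Y_1\in\cG$, the same holds as $z\to\infty$ through the reals. On every half-line $(-\infty,z_0]$ we have $\Phi_1\leq C\Phi_0$. So for each $\varepsilon>0$ there is $C_\varepsilon$ with
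\[
\me|Y_1(z)-\Lambda\Phi_1(z)|\leq\varepsilon\Phi_1(z)+C_\varepsilon\Phi_0(z),\quad z\in\mr.
\]
Convolution with $\mu_{j-1}$ and \eqref{rootconv} give
\[
\me\big|\me[Y_j(t)|\cF_1]-\Lambda\Phi_j(t)\big|\leq\varepsilon\Phi_j(t)+C_\varepsilon\Phi_{j-1}(t).
\]
Condition \eqref{growth} was verified above, so $\Phi_{j-1}(t)=o(\Phi_j(t))$ by Theorem \ref{thm:root}. It remains to apply Theorem \ref{thm:main}(a).

(b) Here $\me K_n(1)\sim n^\alpha\me D$. So \eqref{potter} holds, $m(\alpha)=\infty$ by Lemma \ref{lem:basic}(c), and (a) applies.

(c) By \cite[Theorem 4.1]{GPY}, $K_n(1)\sim\Gamma(1-\alpha)n^\alpha(\log n)^{-\varrho}I$ a.s. Since $K_n(1)/\me K_n(1)$ is uniformly integrable, it follows that
\[
\me K_n(1)\sim\Gamma(1-\alpha)n^\alpha(\log n)^{-\varrho}\,\me I.
\]
By Lemma \ref{lem:basic}(c), $m(\alpha)=\infty$ exactly when $\varrho\leq1$. In that case we use (a). For $\varrho>1$ condition \eqref{oreg} holds, and we use Theorem \ref{thm:main}(b).

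Suppose finally that $\sum_rP_r^\alpha=m(\alpha)<\infty$ a.s. By the Markov property of $X$, the boxes created up to time $s$ contribute exactly $m(\alpha)(1-e^{-\alpha X(s)})$ to this sum. Then every jump $w$ of $X$ satisfies $(1-e^{-w})^\alpha=m(\alpha)(1-e^{-\alpha w})$, which fails for small $w$. So the sum is not constant, and Remark \ref{rem:iff} applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:log}]
For (a)--(c), put $T(x):=\#\{k\geq0:R_k\leq x\}$ with $R_0=0$, and $U:=\me T$. Let $G$ be the distribution of $\eta_k:=|\log(1-W_k)|$. Then
\[
N(x)=\#\{k\geq0:R_k+\eta_{k+1}\leq x\},\qquad V=G\ast U.
\]
Recall that $U(x+y)-U(x)\leq U(y)\leq C(1+y)$ for $x\in\mr$ and $y\geq0$.

(a) The last inequality gives $\Phi_1(z+w)\leq\Phi_1(z)+C(1+w)$ for $w\geq0$. Hence $\alpha=0$ and \eqref{potter} holds. Also $m(0)=\infty$, so Theorem \ref{thm:main}(a) applies.

For (b) and (c) we first replace $N$ by $T$. By dominated convergence,
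\[
0\leq U(x)-V(x)\leq\int\min(U(y),U(x))\,G(\dd y)=o(U(x)).
\]
The variable
\[
N(x)-G\ast T(x)=\sum_{k\geq0}\big(\mathbf 1_{\{\eta_{k+1}\leq x-R_k\}}-G([0,x-R_k])\big)
\]
is a sum of martingale differences. Its second moment is at most $U(x)-V(x)=o(U(x))$.

Suppose that $b$ is nondecreasing, $U=O(b^2)$ and $\|T(x)-U(x)\|_p=O(b(x))$. Then $\|N(x)-V(x)\|_p=O(b(x))$. Moreover,
\[
\me|G\ast(T-U)(x)-(T-U)(x)|\leq\int\min(2U(y),Cb(x))\,G(\dd y)=o(b(x)).
\]
Thus it suffices to check the assumptions of Theorem \ref{thm:transfer} for $T$ and $U$ in place of $N$ and $V$.

(b) Here $U(x)\sim x/\bar\xi$, $\beta=1$ and $x=O(b(x)^2)$. The classical limit theorem for renewal processes \cite[Section 7.3]{Whitt} states that
\[
\big((T(xy)-xy/\bar\xi)/b(x)\big)_{y>0}\ \fdd\ -\bar\xi^{-1-1/\kappa}L.
\]
Fix $p\in(1,\kappa)$, and put $\zeta_k:=\xi_k-\bar\xi$ and $Q:=\sum_{k\leq T(x)}\zeta_k^2$. The variable $T(x)$ is a stopping time, and $0<R_{T(x)}-x\leq\bar\xi+Q^{1/2}$. Burkholder's inequality therefore gives $\|\bar\xi T(x)-x\|_p\leq\bar\xi+C\|Q^{1/2}\|_p$. By truncation at $b(x)$ and Wald's identity,
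\[
\me Q^{p/2}\leq\big(U(x)\,\me[\zeta_1^2;|\zeta_1|\leq b(x)]\big)^{p/2}+U(x)\,\me[|\zeta_1|^p;|\zeta_1|>b(x)].
\]
This is $O(b(x)^p)$ by the standard estimates of truncated moments in a domain of attraction. Uniform integrability and $\me L(1)=0$ now give $U(x)-x/\bar\xi=o(b(x))$. So Theorem \ref{thm:transfer} applies with $\cX=-\bar\xi^{-1-1/\kappa}L$, and integration by parts gives the stated limit.

(c) Here $U$ is regularly varying with index $\beta=\kappa$, and $\me T(x)^2\leq U(x)+2U(x)^2$. It is classical that
\[
(T(xy)/U(x))_{y>0}\ \fdd\ \Gamma(1+\kappa)L^{\leftarrow},
\]
where $L^\leftarrow$ is the inverse of $L$; see \cite[Section 8.6]{BGT}. Apply Theorem \ref{thm:transfer} with $b=U$ and $\cX(y)=\Gamma(1+\kappa)L^\leftarrow(y)-y^\kappa$. To identify the limit, use $\lambda\int_0^\infty e^{-\lambda y}L^\leftarrow(y)\,\dd y=\int_0^\infty e^{-\lambda L(s)}\dd s$.

(d) Now let $T(x):=\inf\{s:X(s)>x\}$ and $h(z):=\Pi(\{w:1-e^{-w}\geq e^{-z}\})$. The function $h$ is nondecreasing, vanishes for $z\leq0$ and is regularly varying with index $\beta-1$. The compensator of the count $N(x)$ is
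\[
A(x):=\int_0^\infty h(x-X(s))\,\dd s=\int_{[0,x]}T(x-z)\,\dd h(z).
\]
Hence $V=\me A$ and $\me(N(x)-A(x))^2=V(x)$.

The process $T$ differs by at most one from the renewal counting process of the walk $(X(k))_{k\geq0}$, whose steps have finite variance. So $\me T(x)=x/\bar\xi+O(1)$ and $\|T(x)-\me T(x)\|_2=O(x^{1/2})$. Also $x^{-1/2}(T(x\,\cdot)-\me T(x\,\cdot))$ converges weakly, locally uniformly, to $\sigma\bar\xi^{-3/2}B$. It follows that $V(x)\sim xh(x)/(\beta\bar\xi)$.

Take $b(x):=1+x^{1/2}h(x)$. Then $V=o(b^2)$, so $N-A$ is negligible. The assumptions of Theorem \ref{thm:transfer} hold with $p=2$ and
\[
\cX(y)=\sigma\bar\xi^{-3/2}\int_0^yB(y-z)\,\dd(z^{\beta-1}).
\]
Finally, $V(\tau_n)/b(\tau_n)\sim\tau_n^{1/2}/(\beta\bar\xi)$ and
\[
\int_0^\infty e^{-\lambda y}\cX(y)\,\dd y=\sigma\bar\xi^{-3/2}\Gamma(\beta)\lambda^{-\beta}\int_0^\infty e^{-\lambda y}\,\dd B(y).
\]
Taking $\lambda=\beta u$ gives the stated limit.
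\end{proof}

\begin{thebibliography}{99}

\bibitem{vBE} B. von Bahr and C.-G. Esseen, Inequalities for the $r$th absolute moment of a sum of random variables, $1\leq r\leq2$. Ann. Math. Statist. \textbf{36} (1965), 299--303.

\bibitem{Bertoin} J. Bertoin, Asymptotic regimes for the occupancy scheme of multiplicative cascades. Stochastic Process. Appl. \textbf{118} (2008), 1586--1605.

\bibitem{Biggins} J.~D. Biggins, Uniform convergence of martingales in the branching random walk. Ann. Probab. \textbf{20} (1992), 137--151.

\bibitem{BGT} N.~H. Bingham, C.~M. Goldie and J.~L. Teugels, Regular variation. Cambridge University Press, 1987.

\bibitem{BIMR} V. Bohun, A. Iksanov, A. Marynych and B. Rashytov, Renewal theory for iterated perturbed random walks on a general branching process tree: intermediate generations. arXiv:2012.03341.

\bibitem{BI} O. Braganets and A. Iksanov, On intermediate levels of nested occupancy scheme in random environment generated by stick-breaking: the case of heavy tails. arXiv:2412.03450.

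\bibitem{BDI} D. Buraczewski, B. Dovgay and A. Iksanov, On intermediate levels of nested occupancy scheme in random environment generated by stick-breaking I. Electron. J. Probab. \textbf{25} (2020); arXiv:2006.00590.

\bibitem{BIM} D. Buraczewski, A. Iksanov and A. Marynych, Convolution powers of unbounded measures on the positive half-line. arXiv:2404.04955.

\bibitem{Csiszar} I. Csisz\'ar, Sanov property, generalized $I$-projection and a conditional limit theorem. Ann. Probab. \textbf{12} (1984), 768--793.

\bibitem{DZ} A. Dembo and O. Zeitouni, Large deviations techniques and applications, 2nd ed. Springer, 1998.

\bibitem{GHP} A. Gnedin, B. Hansen and J. Pitman, Notes on the occupancy problem with infinitely many boxes: general asymptotics and power laws. Probab. Surv. \textbf{4} (2007), 146--171.

\bibitem{GI} A. Gnedin and A. Iksanov, On nested infinite occupancy scheme in random environment. Probab. Theory Related Fields \textbf{177} (2020), 855--890.

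\bibitem{GPY} A. Gnedin, J. Pitman and M. Yor, Asymptotic laws for compositions derived from transformed subordinators. Ann. Probab. \textbf{34} (2006), 468--492.

\bibitem{IM} A. Iksanov and B. Mallein, Late levels of nested occupancy scheme in random environment. Stoch. Models \textbf{38} (2022); arXiv:2106.04843.

\bibitem{IMR} A. Iksanov, A. Marynych and B. Rashytov, Stable fluctuations of iterated perturbed random walks in intermediate generations of a general branching process tree. arXiv:2202.07897.

\bibitem{IMS} A. Iksanov, A. Marynych and I. Samoilenko, On intermediate levels of nested occupancy scheme in random environment generated by stick-breaking II. arXiv:2011.12231.

\bibitem{Karlin} S. Karlin, Central limit theorems for certain infinite urn schemes. J. Math. Mech. \textbf{17} (1967), 373--401.

\bibitem{KO} J.~F.~C. Kingman and S. Orey, Ratio limit theorems for Markov chains. Proc. Amer. Math. Soc. \textbf{15} (1964), 907--910.

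\bibitem{Pitman} J. Pitman, Combinatorial stochastic processes. Lecture Notes in Math. \textbf{1875}, Springer, 2006.

\bibitem{Sion} M. Sion, On general minimax theorems. Pacific J. Math. \textbf{8} (1958), 171--176.

\bibitem{Whitt} W. Whitt, Stochastic-process limits. Springer, 2002.

\end{thebibliography}

\end{document}
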